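\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\tw}{\tilde{w}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Irving's Formulas for Factorizations into Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Irving found the generating series for minimal transitive factorizations of a permutation with two cycles
into cycles of prescribed lengths, counted both as ordered products and up to commutation of disjoint
factors. We derive both formulas from one rule: after a change of variables and a logarithmic correction,
such series are additive under concatenation of factorizations. In the ordered case additivity forces
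linearity in the variable that marks factors, so the answer can be read off from the factorizations with at
most one factor. The commutation classes are handled by the same rule and a change of sign. The rule, which
is of a kind familiar in free probability, is given a complete elementary proof.
\end{abstract}

\section{Introduction}

First we fix some notation. Permutations are multiplied from right to left, and fixed points are included when
we count the cycles of a permutation. Let $u$ and $\bq=(q_2,q_3,\ldots)$ be indeterminates, let
$R=\mathbb{Q}[\bq,u]$, and put
\[
   Q(t)=\sum_{k\ge2}q_kt^{k-1}.
\]
For $h\in R[[x]]$ we abbreviate $h_i=h(x_i)$ and $\Delta h=h_1-h_2$. A series $h=x+O(x^2)$ has a compositional
inverse of the same form, and $\Delta h/\Delta x$ is a power series with constant term $1$. All logarithms
below are taken of series with constant term $1$.

\subsection{Ordered Factorizations into Cycles}

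A \textbf{word} on a set $V$ of $n\ge1$ symbols is a sequence $(\sigma_1,\ldots,\sigma_r)$, possibly empty, of
permutations of $V$, each of which is a cycle of length at least two. It is a factorization of its
\textbf{product} $\sigma_1\cdots\sigma_r$. If $i_k$ of the factors have length $k$, the word has \textbf{cycle
index} $\bi=(i_2,i_3,\ldots)$ and \textbf{depth} $d=\sum_k(k-1)i_k$. It is \textbf{transitive} if its factors
generate a transitive group on $V$, and \textbf{minimal transitive} if moreover $d=n+m-2$, where $m$ is the
number of cycles of the product.

Let $H_\alpha(\bi)$ count the minimal transitive words of cycle index $\bi$ whose product is a fixed
permutation with cycle lengths $\alpha=(\alpha_1,\ldots,\alpha_m)$. With $r=\sum_k i_k$ and
$\bq^{\bi}=\prod_kq_k^{i_k}$, set
\[
   \Psi_m=\sum_{\alpha_1,\ldots,\alpha_m\ge1}\ \sum_{\bi}H_\alpha(\bi)\,\bq^{\bi}\,\frac{u^r}{r!}\,
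   \frac{x_1^{\alpha_1}}{\alpha_1}\cdots\frac{x_m^{\alpha_m}}{\alpha_m}.
\]
When every factor is a transposition, the coefficients are given by Hurwitz's formula; see~\cite{gj97}.
Springer~\cite{springer} settled the case $m=1$. Goulden and Jackson~\cite{gj00} treated $m\le3$, for factors
of one common length, by solving partial differential equations. The full series $\Psi_2$ was found by
Irving~\cite{irving}, who encoded words as labelled planar maps and pruned cacti from them.

\subsection{Factorizations up to Commutation}

Two words are \textbf{equivalent} if they are related by a sequence of exchanges of adjacent factors with
disjoint supports. We call an equivalence class simply a \textbf{class}. Product, number of factors, cycle
index, depth and transitivity depend only on the class. Let $\widetilde H_\alpha(\bi)$ be the number of classes
formed by the words that $H_\alpha(\bi)$ counts, and set
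\[
   \widetilde\Psi_m=\sum_{\alpha_1,\ldots,\alpha_m\ge1}\ \sum_{\bi}\widetilde H_\alpha(\bi)\,\bq^{\bi}\,u^r\,
   \frac{x_1^{\alpha_1}}{\alpha_1}\cdots\frac{x_m^{\alpha_m}}{\alpha_m}.
\]
The case $m=1$ is again in~\cite{springer}. Goulden, Jackson and Latour~\cite{gjl} computed $\widetilde\Psi_2$
for transpositions, and Irving~\cite{irving} computed it in general, using a second family of maps and a second
pruning theorem. Berkolaiko and Irving~\cite{bi} gave another derivation through acyclic alternating maps, which
also yields $\widetilde\Psi_3$.

\subsection{Statement of Results and Outline}

We prove the two main theorems of~\cite{irving}. Let $w,\tw\in R[[x]]$ be the unique solutions of
\begin{equation}\label{eq:w}
   w=xe^{uQ(w)},\qquad\qquad \tw=1+u\tw\,Q(x\tw^2).
\end{equation}

\begin{thm}[Irving]\label{thm:ordered}
The series for ordered factorizations of permutations with two cycles is
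\[
   \Psi_2=\log\left(\frac{w_1-w_2}{x_1-x_2}\right)-u\,\frac{w_1Q(w_1)-w_2Q(w_2)}{w_1-w_2}.
\]
\end{thm}

\begin{thm}[Irving]\label{thm:classes}
The series for inequivalent factorizations of permutations with two cycles is
\[
   \widetilde\Psi_2=\log\left(\frac{(x_1\tw_1-x_2\tw_2)^2}{(x_1-x_2)(x_1\tw_1^2-x_2\tw_2^2)}\right).
\]
\end{thm}

The proofs in~\cite{irving,bi} draw all the factors of a word at once, and must then keep track of their order.
We only cut a word into two parts, and never look inside the components of either part. Counting the ways in
which these components fit together gives an additivity rule (Proposition~\ref{prop:rule}). Each theorem is
thereby reduced to the remark that a full cycle has exactly one factorization with a single factor. This
removes the descent structure of maps, the indexing of branches, the two pruning bijections that preserve
descents, and the enumeration of circular permutations by descents. No differential equation has to be solved,
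and the equations~\eqref{eq:w} come out of the same argument.

Several of the ideas have earlier sources. Viewing a graph with one circuit as a necklace with trees attached is
classical, and is also the outline of Irving's argument; here the graph carries no ordering constraints. The
encoding of a pair of permutations by a two-coloured tree is as in~\cite{gj92}. The first identity of
Proposition~\ref{prop:rule} is the multiplicativity of Voiculescu's $S$-transform~\cite{voiculescu}, in the
combinatorial form of Nica and Speicher~\cite{ns}, and Biane~\cite{biane} used multiplicative functions to study
factorizations of a full cycle. The second identity belongs to second-order free probability. Our convolution is
a variant of that of Collins, Mingo, \'Sniady and Speicher~\cite{cmss}, whose moment--cumulant formula contains
the same kind of logarithm. Second-order formulas for products are studied by Vasilchuk~\cite{vasilchuk} and,
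recently and also with bipartite maps, by Arizmendi, Lionni and Sigarreta~\cite{als}. We have not compared their
statements with ours in detail, and we claim no priority for the rule. Finally, Lemma~\ref{lem:cf} is due to
Cartier and Foata~\cite{cf}, and was used in~\cite{bi} to relate inequivalent factorizations to factorizations
into arbitrary permutations. The contribution of this paper is the short route from the rule to
Theorems~\ref{thm:ordered} and~\ref{thm:classes}. None of the results just cited is assumed.

Section~\ref{sec:prelim} collects the definitions. Section~\ref{sec:ordered} proves the rule and
Theorem~\ref{thm:ordered}, and Section~\ref{sec:classes} proves Theorem~\ref{thm:classes}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Excess}

The \textbf{excess} of a transitive class $C$ of depth $d$ on $n$ symbols is $\ex(C)=d-n+1$. The next lemma is
the standard count of joins and cuts~\cite{gj97}.

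\begin{lem}\label{lem:excess}
The excess is nonnegative. For $m=1,2$, a transitive class has excess $m-1$ if and only if it is minimal
transitive and its product has $m$ cycles.
\end{lem}

\begin{proof}
Write each factor $(v_1\,\cdots\,v_k)$ as $(v_1\,v_2)\cdots(v_{k-1}\,v_k)$, and multiply the resulting $d$
transpositions one at a time. Each step joins two cycles or cuts one. If there are $j$ joins, the product has
$m=n-j+(d-j)$ cycles. The number of orbits of the transpositions used so far falls from $n$ to $1$, and a step
that unites two orbits is a join, so $j\ge n-1$. Hence $\ex(C)-(m-1)=2(j-n+1)$ is nonnegative and even. It
vanishes exactly when $C$ is minimal transitive, and it must vanish if $\ex(C)\le1$.
\end{proof}

\subsection{Weights}\label{ssec:weights}

The classes on $V$ form a monoid under concatenation. A class restricts to a transitive class on each orbit of
the group generated by its factors; these restrictions are its \textbf{components}. (A symbol moved by no factor
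carries an empty component.) Factors in different components are disjoint, so the words of a class are exactly
the shuffles of words of its components. Thus a class amounts to a partition of $V$ with an arbitrary transitive
class on each block.

A \textbf{weight} is a function $f$ from classes to $R$ that is invariant under renaming the symbols, equals $1$
on empty classes, and is multiplicative over components. The \textbf{convolution} of two weights is
\[
   (f*g)(C)=\sum_{AB=C}f(A)g(B).
\]
It is again a weight, since to write $C=AB$ is to do so independently in each component of $C$.

Let $f_\alpha$ be the sum of $f(C)$ over the minimal transitive classes with a fixed product of cycle lengths
$\alpha$, and define
\[
   W_f(x)=\sum_{n\ge1}f_nx^n=x+O(x^2),\qquad\quad
   \Psi_f(x_1,x_2)=\sum_{i,j\ge1}f_{i,j}\frac{x_1^i}{i}\frac{x_2^j}{j}.
\]
Both are exponential series in the symbols, in the sense that an object on $\{1,\ldots,n\}$ is counted with a
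factor $1/n!$. Indeed, there are $n!$ full cycles with a distinguished symbol, and $n!/(ij)$ permutations
consisting of a first cycle of length $i$ and a second of length $j=n-i$. By Lemma~\ref{lem:excess}, therefore:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item $W_f$ counts transitive classes of excess $0$ with a distinguished symbol;
\item $\Psi_f$ counts transitive classes of excess $1$ in which the two cycles of the product are numbered, with
$x_1$ and $x_2$ marking the symbols of cycles $1$ and $2$.
\end{itemize}
We use the usual rules for such series: if $P$ counts some labelled objects, then $P^k$ counts sequences, and
$P^k/k$ cyclic arrangements, of $k$ of them.

\subsection{Tours}\label{ssec:tours}

Consider a bipartite multigraph with black and white vertices, and with a cyclic order on the edges at each
vertex. The orders at the black vertices form a permutation $\rho$ of the edges, and those at the white vertices
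form a permutation $\tau$. A \textbf{tour} is a closed walk that always leaves a vertex by the successor of the
edge on which it arrived. After crossing $s$ from black to white, a tour crosses $\tau(s)$ from white to black,
and then $\rho\tau(s)$ from black to white. So \emph{the cycles of $\rho\tau$ correspond to the tours, each edge
being assigned to the tour that crosses it from black to white.}

A \textbf{branch} at a vertex $v$ is an edge at $v$ together with a tree hanging from its other end; $v$ itself
is not part of the branch. By induction on its size, a tour that enters a branch crosses each of its edges once
in each direction, and then continues as if the branch were absent. In particular, a tree has one tour. A
connected graph with exactly one circuit has two tours, which go round the circuit in opposite directions.

\section{Ordered Factorizations}\label{sec:ordered}

\subsection{The Product Rule}

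For a weight $f$, let $X_f$ be the compositional inverse of $W_f$, and put
\[
   L_f(t)=\log\frac{X_f(t)}{t},\qquad\quad
   \Lambda_f(t_1,t_2)=\Psi_f\bigl(X_f(t_1),X_f(t_2)\bigr)+\log\frac{X_f(t_1)-X_f(t_2)}{t_1-t_2}.
\]

\begin{prop}\label{prop:rule}
For all weights $f$ and $g$ we have $L_{f*g}=L_f+L_g$ and $\Lambda_{f*g}=\Lambda_f+\Lambda_g$.
\end{prop}

\begin{proof}
Write $W_f=xF(x)$ and $W_g=xG(x)$. We must count the pairs $(A,B)$, with weight $f(A)g(B)$, for which $AB$ is
transitive of excess $0$ or $1$.

Form a graph $\Gamma$ whose black vertices are the components of $A$ and whose white vertices are the components
of $B$. Its edges are the symbols, each joining the two components that contain it. Then $AB$ is transitive if
and only if $\Gamma$ is connected. In that case let $\Gamma$ have $n$ edges and $v$ vertices. A vertex $K$ has
depth $\ex(K)+\deg K-1$, and summing over all vertices gives
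\begin{equation}\label{eq:excess}
   \ex(AB)=(n-v+1)+\sum_K\ex(K).
\end{equation}
Every term on the right is nonnegative, and $n-v+1$ is the number of independent circuits of $\Gamma$.

If $\ex(K)=0$, the product of $K$ is a cyclic order on the edges at $K$. We retain this order and sum over the
classes that produce it, so that such a vertex of degree $k$ has weight $f_k$ if black and $g_k$ if white. The
cycles of the product of $AB$ can then be read from tours, as in \S\ref{ssec:tours}.

\medskip\noindent\emph{Excess $0$.}
By~\eqref{eq:excess}, $\Gamma$ is a tree and all its vertices have excess $0$. Let $a(x)$ and $b(x)$ count the
branches, built from such vertices, at a black and at a white vertex respectively. Put $z=W_{f*g}(x)$. A branch
consists of an edge, its far end, and a sequence of branches at that end. A tree with a distinguished edge
consists of that edge, its two ends, and a sequence of branches at each. Hence
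\begin{equation}\label{eq:trees}
   a=xG(b),\qquad b=xF(a),\qquad z=xF(a)G(b).
\end{equation}
It follows that $z=W_f(a)=W_g(b)$, so that
\begin{equation}\label{eq:inverses}
   x=X_{f*g}(z),\qquad a=X_f(z),\qquad b=X_g(z).
\end{equation}
It also follows that $ab=xz$, that is, $x/z=(a/z)(b/z)$. This is the first identity at $t=z$, which suffices
because $z$ has a compositional inverse.

\medskip\noindent\emph{Excess $1$.}
Now~\eqref{eq:excess} leaves two possibilities.

(i) $\Gamma$ is a tree, one vertex has excess $1$, and the others have excess $0$. The product of the exceptional
vertex has two cycles. Splitting the vertex into these two cycles breaks $\Gamma$ into two trees, one for each
cycle of the product of $AB$. Each tree is a cyclic arrangement of branches about its half of the split vertex.
If that vertex is black, the contribution is
$\sum_{i,j}f_{i,j}\,(a_1^i/i)(a_2^j/j)=\Psi_f(a_1,a_2)$. If it is white, the contribution is $\Psi_g(b_1,b_2)$.

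(ii) All vertices have excess $0$ and $\Gamma$ has exactly one circuit, of length $2k\ge2$. To number the two
tours is to direct the circuit, say along tour $1$. At a vertex of the circuit, the two circuit edges divide the
branches into a sequence visited by tour $1$ and a sequence visited by tour $2$. So a black vertex of the
circuit, with its branches, is counted by
\[
   \sum_{i,j\ge0}f_{i+j+2}\,a_1^ia_2^j=\frac{F(a_1)-F(a_2)}{a_1-a_2},
\]
and a white vertex by the same expression in $G$ and $b$. The edges of the circuit are assigned alternately to
tours $1$ and $2$. Thus $\Gamma$ is a cyclic arrangement of $k$ links of the form (black vertex, edge, white
vertex, edge), and the contribution is $\sum_{k\ge1}P^k/k=-\log(1-P)$, where
\[
   P=x_1x_2\,\frac{F(a_1)-F(a_2)}{\Delta a}\cdot\frac{G(b_1)-G(b_2)}{\Delta b}.
\]
By~\eqref{eq:trees} we have $F(a)=b/x$, $G(b)=a/x$ and $z=ab/x$, whence
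\[
   (1-P)\,\Delta a\,\Delta b
   =(a_1-a_2)(b_1-b_2)-x_1x_2\Bigl(\frac{b_1}{x_1}-\frac{b_2}{x_2}\Bigr)\Bigl(\frac{a_1}{x_1}-\frac{a_2}{x_2}\Bigr)
   =\Delta x\,\Delta z .
\]
Together, (i) and (ii) give
\[
   \Psi_{f*g}(x_1,x_2)=\Psi_f(a_1,a_2)+\Psi_g(b_1,b_2)+\log\frac{\Delta a\,\Delta b}{\Delta x\,\Delta z}.
\]
Add $\log(\Delta x/\Delta z)$ to both sides. By~\eqref{eq:inverses}, the result is the second identity at
$t_i=z_i$.
\end{proof}

\subsection{Ordered Factorizations of Permutations with Two Cycles}

For a class $C$ consisting of $|C|$ words, each with $r$ factors and cycle index $\bi$, let
\[
   \eps_u(C)=|C|\,\bq^{\bi}\,\frac{u^r}{r!}.
\]
This is a weight, because words of lengths $r_1,r_2,\ldots$ on disjoint sets have $r!/(r_1!\,r_2!\cdots)$
shuffles. By definition $\Psi_{\eps_u}=\Psi_2$. Cutting each word of $C$ after its $j$th factor shows that
$\sum|A||B|=|C|$, where the sum is over all $AB=C$ in which $A$ has $j$ factors. Since
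$\sum_j 1/(j!\,(r-j)!)=2^r/r!$, we obtain
\begin{equation}\label{eq:double}
   \eps_u*\eps_u=\eps_{2u}.
\end{equation}

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:ordered}:}
We omit the subscript $\eps_u$. By~\eqref{eq:double} and Proposition~\ref{prop:rule}, replacing $u$ by $2u$
doubles $L$ and $\Lambda$. Their coefficients are polynomials in $u$, so both series are homogeneous of degree
one in $u$, and it is enough to compute them modulo $u^2$.

A transitive word with at most one factor is either the empty word on one symbol or a single full cycle. So,
modulo $u^2$, we have $\Psi_2\equiv0$ and $W\equiv x+uxQ(x)$, and therefore $X\equiv t-utQ(t)$. This gives the
exact formulas
\[
   L(t)=-uQ(t),\qquad\quad \Lambda(t_1,t_2)=-u\,\frac{t_1Q(t_1)-t_2Q(t_2)}{t_1-t_2}.
\]
The first says that $X(t)=te^{-uQ(t)}$, so $W=w$. The second, at $t_i=w_i$, is the theorem. \qed

\section{Inequivalent Factorizations}\label{sec:classes}

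\subsection{The Inverse Weight}

For a class $C$ with $r$ factors and cycle index $\bi$, let $\zeta(C)=\bq^{\bi}u^r$. Let
$\mu(C)=(-1)^r\zeta(C)$ if the factors of $C$ are pairwise disjoint, and $\mu(C)=0$ otherwise. Both are weights,
and $\Psi_\zeta=\widetilde\Psi_2$.

\begin{lem}[Cartier and Foata~\cite{cf}]\label{lem:cf}
The weight $\zeta*\mu$ vanishes on every nonempty class.
\end{lem}

\begin{proof}
In a word of a nonempty class $C$, let $S$ be the set of factors that are disjoint from all factors to their
right. This set contains the last factor, and it is unchanged by exchanges of adjacent disjoint factors. If
$C=AB$ and the factors of $B$ are pairwise disjoint, then they form a subset of $S$. Conversely, any subset of
$S$ can be moved to the right end to form such a $B$. The class $A$ is then determined, since deleting the last
occurrence of a given cycle from equivalent words leaves equivalent words. Hence
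$(\zeta*\mu)(C)=\zeta(C)\sum_{T\subseteq S}(-1)^{|T|}=0$.
\end{proof}

\subsection{Inequivalent Factorizations of Permutations with Two Cycles}

\noindent\textbf{Proof of Theorem~\ref{thm:classes}:}
Lemma~\ref{lem:cf} gives $W_{\zeta*\mu}=x$ and $\Psi_{\zeta*\mu}=0$. By Proposition~\ref{prop:rule},
\[
   L_\zeta+L_\mu=0,\qquad\quad\Lambda_\zeta+\Lambda_\mu=0.
\]
A transitive class with pairwise disjoint factors has at most one factor, so $W_\mu=x(1-uQ(x))$ and
$\Psi_\mu=0$.

Put $z=W_\zeta(x)=xh$ and $y=X_\mu(z)$. The first identity at $t=z$ reads $xy=z^2$, so $y=xh^2$. The equation
$z=W_\mu(y)$ then becomes $1=h\,(1-uQ(xh^2))$, which shows that $h=\tw$. The second identity at $t_i=z_i$ reads
\[
   \widetilde\Psi_2+\log\frac{\Delta x}{\Delta z}+\log\frac{\Delta y}{\Delta z}=0.
\]
Since $z=x\tw$ and $y=x\tw^2$, this is the theorem. \qed

\subsection{Further Remarks}

The two proofs also show that $x\frac{d}{dx}\Psi_1=w$ and $\frac{d}{dx}\widetilde\Psi_1=\tw$. These are the
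generating series forms, given in~\cite{irving}, of Springer's formulas for a full cycle.

The restriction to at most two cycles enters through Lemma~\ref{lem:excess} and the short list of cases allowed
by~\eqref{eq:excess}. At excess $2$ the graph $\Gamma$ may have two independent circuits, and the product may
have either one cycle or three. We have not treated that case. A formula for $\widetilde\Psi_3$ and a conjectured
formula for $\Psi_3$ can be found in~\cite{bi}.

\end{document}
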